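# Contractive semigroups for conservation laws and Hamilton–Jacobi equations on an arbitrary junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a junction with any number of branches and arbitrary continuous fluxes. We prove that the $L^1$-contractive semigroups whose trajectories are entropy solutions on the open branches are in bijection with the maximal, complete, dissipative germs. Finite speed of propagation, scale invariance and conservation of mass are not assumed. For Hamilton–Jacobi equations we prove the analogous classification of order-preserving semigroups that commute with constants. Here one needs either locality at the vertex, or scale invariance together with continuity. These two conditions turn out to be equivalent, and they cannot both be dropped.

## 1. Introduction

### Known results

For conservation laws on two half-lines, Andreianov, Karlsen and Risebro [AKR] described junction conditions by *germs*, that is, sets of admissible traces. They motivate this notion by assuming scale invariance and a Kato inequality across the interface. Germs on junctions with more branches are studied in [ACD, FMR, M]. Forcadel, Imbert and Monneau [FIM] describe the maximal complete germs on two branches for Lipschitz, coercive, nowhere constant fluxes. For Hamilton–Jacobi (HJ) equations, junction conditions are treated in [IM] for quasi-convex Hamiltonians and in [LS, FM] for coercive ones.

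These works start from a junction condition or a Riemann solver. The converse question is whether every contractive semigroup comes from a junction condition. To my knowledge, the best result on it is due to Cardaliaguet [C]. He considers two branches and smooth, uniformly concave fluxes $H^l,H^r$ that vanish at the ends of their intervals of definition. He assumes:

- (H1) the semigroup is continuous;
- (H2) it is contractive in $L^1$ (for HJ, in $L^\infty$);
- (H3) it conserves mass (for HJ, it commutes with constants);
- (H4) it has finite speed of propagation;
- (H5) it solves the equation away from the vertex;
- (H6) it is scale invariant.

He concludes that the semigroup is given by a flux limiter. He leaves general fluxes open, and describes the conditions on larger junctions as far from understood.

### What is new

1. We classify the semigroups for **any number of branches and arbitrary continuous fluxes**. No convexity, Lipschitz regularity or non-degeneracy is required.
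2. For conservation laws, **contraction alone forces a germ condition** (Theorem A). Hypotheses (H3), (H4) and (H6) are not used. Scale invariance becomes a conclusion, and so does finite speed of propagation when the fluxes are Lipschitz.
3. For HJ equations, **either one of (H4) and (H6) suffices**, and (H4) can be weakened to an infinitesimal condition (Theorem B). They cannot both be removed (Corollary C).

Items 2 and 3 are new even in the setting of [C].

The direction from germs to semigroups is known under additional assumptions in the works cited above. We prove it in our generality in order to obtain bijections. The only deep external result we use is Panov's trace theorem.

## 2. Statements

The junction $J$ consists of $N\ge1$ copies of $[0,\infty)$ glued at the vertex $0$. We write $x$ for the distance to the vertex and $B_R=\{x\le R\}\subset J$. A function $u$ on $J$ has components $u_i$, and $\int_Ju=\sum_i\int_0^\infty u_i$. A vector $k\in\mathbb R^N$ is identified with a branchwise constant function, and $\ell_k$ denotes the function with components $k_ix$.

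Let $I_i=[a_i,b_i]$ with $a_i<b_i$, let $Q=\prod_i I_i$, and let $f_i:I_i\to\mathbb R$ be continuous. On the open branches we consider
$$\partial_t\rho_i+\partial_xf_i(\rho_i)=0\qquad\text{or}\qquad \partial_tu_i+f_i(\partial_xu_i)=0 .$$
An incoming branch with flux $H$ corresponds to $f_i=-H$ in the first equation, and to $f_i(y)=H(-y)$ in the second.

Extend $f_i$ continuously to $\mathbb R$, with slope $1$ outside $I_i$. For each $\delta>0$ fix $L_\delta>0$ such that
$$|f_i(y)-f_i(z)|\le\delta+L_\delta|y-z|\qquad\text{for all }i,y,z. \tag{1}$$
If the fluxes are Lipschitz, $\delta=0$ is also allowed. The Kruzhkov and Godunov fluxes are
$$q_i(y,z)=\operatorname{sgn}(y-z)\,(f_i(y)-f_i(z)),\qquad g_i(y,z)=\begin{cases}\min_{[y,z]}f_i,&y\le z,\\ \max_{[z,y]}f_i,&y\ge z.\end{cases}$$
Both are continuous, and $g_i$ is nondecreasing in $y$ and nonincreasing in $z$. Put $\mathbf q(p,r)=\sum_iq_i(p_i,r_i)$.

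### Germs

For $p,k\in Q$, write $p\rhd k$ if $f_i(p_i)=g_i(p_i,k_i)$ for all $i$. A set $G\subset Q$ is:

- *complete* if for every $k\in Q$ there is $p\in G$ with $p\rhd k$;
- *$L^1$-dissipative* if $\mathbf q(p,r)\le0$ for all $p,r\in G$;
- *$L^\infty$-dissipative* if $f_1(p_1)=\dots=f_N(p_N)=:\lambda(p)$ on $G$, and $\lambda(p)\ge\lambda(r)$ whenever $p,r\in G$ and $p_i<r_i$ for all $i$.

A **CL germ** is a complete set that is maximal among the $L^1$-dissipative subsets of $Q$. An **HJ germ** is a complete set that is maximal among the $L^\infty$-dissipative ones. Both dissipativity conditions pass to closures, so germs are closed.

For an HJ germ, put $F_G(k)=\lambda(p)$, where $p\in G$ and $p\rhd k$. By Lemma 1 below, this defines a continuous nonincreasing function on $Q$.

### Conservation laws

Let $X$ be the set of measurable $\rho$ with $\rho_i\in I_i$ a.e., with the $L^1_{\rm loc}$ topology. For $c\in Q$, the set $X_c=\{\rho\in X:\rho-c\in L^1(J)\}$ is dense in $X$.

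A *branch entropy solution* is a function $\rho\in C([0,\infty);X)$ such that
$$\partial_t|\rho_i-\kappa|+\partial_xq_i(\rho_i,\kappa)\le0\quad\text{in }\mathcal D'((0,\infty)^2)$$
for all $i$ and all $\kappa\in I_i$. Taking $\kappa=a_i$ and $\kappa=b_i$ shows that it is a weak solution. We use two known facts, both valid for continuous fluxes.

**(K)** (Kruzhkov [K].) Two branch entropy solutions satisfy $\partial_t|\rho_i-\tilde\rho_i|+\partial_xq_i(\rho_i,\tilde\rho_i)\le0$ in $\mathcal D'((0,\infty)^2)$.

**(P)** (Panov [P, Theorem 1.4], in the form given in [AKR, Section 2].) Every branch entropy solution has a measurable *trace* $\gamma\rho:(0,\infty)\to Q$ such that, for any two solutions and any $t_*>0$,
$$\lim_{\varepsilon\to0}\frac1\varepsilon\int_0^\varepsilon\!\!\int_0^{t_*}\big|q_i(\rho_i,\tilde\rho_i)(t,x)-q_i(\gamma\rho_i,\gamma\tilde\rho_i)(t)\big|\,dt\,dx=0 .$$

Let $G$ be a maximal $L^1$-dissipative set. A *$G$-solution* is a branch entropy solution with $\gamma\rho(t)\in G$ for a.e. $t$. If some $f_i$ has flat parts, the trace need not be unique. However, the functions $q_i(\gamma\rho_i,\cdot)$ are unique a.e., so by maximality the definition does not depend on the choice of trace.

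**Theorem A.** *Fix $c\in Q$.*

1. *Let $G$ be a CL germ. Every $\rho_0\in X$ is the initial value of a unique $G$-solution $S^G_t\rho_0$. The semigroup $S^G$ leaves $X_c$ invariant, and $G$ is the set of its branchwise constant stationary states. Its set of trajectories is invariant under $\rho\mapsto\rho(\varepsilon t,\varepsilon x)$. Moreover,*
$$\int_{B_R}|S^G_t\rho_0-S^G_t\tilde\rho_0|\le\int_{B_{R+L_\delta t}}|\rho_0-\tilde\rho_0|+N\delta t. \tag{2}$$
*In particular, $S^G$ is $L^1$-contractive.*
2. *Let $S$ be any $L^1$-contractive semigroup on $X_c$ whose trajectories are branch entropy solutions. Then $S=S^G$ on $X_c$ for a unique CL germ $G$.*
3. *Suppose $\sum_if_i(c_i)=0$. Then $S^G$ conserves $\int_J(\rho-c)$ on $X_c$ if and only if $\sum_if_i(p_i)=0$ for all $p\in G$.*

The theorem includes semigroups that preserve neither mass nor order. For example, take $f_1(y)=-y$ and $f_2(y)=y$ on $[-1,1]$, with $G=\{p_2=-p_1\}$.

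### Hamilton–Jacobi equations

Let $Y$ be the set of Lipschitz functions on $J$ with $u_i'\in I_i$ a.e., with the topology of locally uniform convergence.

A *branch subsolution* is a Lipschitz function $u$ on $[0,\infty)\times J$, with $u(t)\in Y$ for all $t$, that is a viscosity subsolution on each open branch. Branch supersolutions and branch solutions are defined in the same way. For solutions it would suffice to assume continuity in $(t,x)$: all test slopes lie in $I_i$, which bounds $\partial_tu$.

Let $F:Q\to\mathbb R$. A branch subsolution is an *$F$-subsolution* if
$$\psi'(\bar t)+F(p)\le0$$
whenever $p\in Q$, $\psi\in C^1$, and $u-\psi(t)-\ell_p(x)$ has a local maximum at $(\bar t,0)$ with $\bar t>0$. We define $F$-supersolutions symmetrically. An $F$-solution is both.

For continuous $F$, extended to $\mathbb R^N$ by projection onto $Q$, this is the usual strong viscosity formulation of $\partial_tu+F(\partial_xu)=0$ at the vertex [IM, FM]. Indeed, suppose a branchwise $C^1$ function $\varphi$ touches $u$ from above with slopes $p$. Then $p_i\ge a_i$, and $\varphi$ can be replaced by $\varphi(t,0)+\min(p_i+\varepsilon,b_i)x$ for any $\varepsilon>0$.

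Put $u^\varepsilon(x)=(u(\varepsilon x)-u(0))/\varepsilon$. A semigroup $T$ on $Y$ that commutes with constants is *scale invariant* if $T_{\varepsilon t}u(\varepsilon x)=u(0)+\varepsilon T_tu^\varepsilon(x)$ for all $\varepsilon>0$.

**Theorem B.**

1. *Let $G$ be an HJ germ. Every $u_0\in Y$ is the initial value of a unique $F_G$-solution $T^G_tu_0$. The semigroup $T^G$ preserves order and commutes with constants, and it determines $G$.*
2. *Let $T$ be an order-preserving semigroup on $Y$ that commutes with constants and whose trajectories are branch solutions. The following are equivalent:*
   - *(i) if $u=v$ near the vertex, then $T_tu(0)-T_tv(0)=o(t)$ as $t\to0$;*
   - *(ii) $T$ is scale invariant and each $T_t$ is continuous on $Y$;*
   - *(iii) $T=T^G$ for an HJ germ $G$.*

   *In that case $T_t\ell_k(0)=-tF_G(k)$ for all $k\in Q$.*

**Corollary C.**

1. *Let each $f_i$ be strictly concave on $I_i$ and vanish at $a_i$ and $b_i$. Put $f_i^-(y)=\max_{[y,b_i]}f_i$ and $A_{\max}=\min_i\max_{I_i}f_i$. For every $N$, the functions $F_G$ are exactly*
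$$F_A(k)=\min\{A,f_1^-(k_1),\dots,f_N^-(k_N)\},\qquad A\in[0,A_{\max}].$$
2. *The conservation law theorem of [C] remains true with both (H4) and (H6) deleted.*
3. *The HJ theorem of [C] remains true with either (H4) or (H6) deleted. It is false with both deleted.*

## 3. The junction flux and a scheme

The use of Godunov fluxes at the vertex follows [AKR, FIM, FM, M].

**Lemma 1.** *Let $G$ be closed, complete, and dissipative in either sense. For $k\in Q$, choose $p\in G$ with $p\rhd k$ and put $F_i(k)=f_i(p_i)$.*

*(a) The functions $F_i$ are well defined and continuous, and $F_i(p)=f_i(p_i)$ on $G$. Moreover, $F_i(k)\ge f_i(a_i)$ if $k_i=a_i$, and $F_i(k)\le f_i(b_i)$ if $k_i=b_i$.*

*(b) In the $L^1$ case, $\sum_i\operatorname{sgn}(k_i-l_i)(F_i(k)-F_i(l))\le0$ for all $k,l\in Q$.*

*(c) In the $L^\infty$ case, the $F_i$ coincide and are nonincreasing.*

*Proof.* Let $p,r\in G$ with $p\rhd k$ and $r\rhd l$. The monotonicity of $g_i$ gives
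$$k_i\le l_i\ \text{ and }\ f_i(p_i)<f_i(r_i)\quad\Longrightarrow\quad p_i<r_i. \tag{3}$$

In the $L^\infty$ case, (3) shows that $k\le l$ implies $\lambda(p)\ge\lambda(r)$. This proves (c), and also independence of the choice of $p$.

In the $L^1$ case, let $\sigma_i=\operatorname{sgn}(k_i-l_i)$ if $k_i\ne l_i$, and let $\sigma_i\in[-1,1]$ be arbitrary otherwise. We claim that
$$\sigma_i(f_i(p_i)-f_i(r_i))\le q_i(p_i,r_i).$$
If the right side is nonnegative, it equals $|f_i(p_i)-f_i(r_i)|$ and the claim holds. Otherwise, by symmetry, we may assume $p_i>r_i$ and $f_i(p_i)<f_i(r_i)$. Then (3) gives $\sigma_i=1$, and equality holds. Summing over $i$ proves (b). Taking $k=l$ and $\sigma_i=\operatorname{sgn}(f_i(p_i)-f_i(r_i))$ proves independence of the choice of $p$.

Continuity follows because $G$ is compact and the relation $\rhd$ is closed. The rest of (a) follows from $p\rhd p$ and the monotonicity of $g_i$. ∎

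**Lemma 2.** *Let $F:Q\to\mathbb R$ be nonincreasing and put $G=\{p\in Q:f_i(p_i)=F(p)\text{ for all }i\}$. Suppose that for every $k\in Q$ there is $p\in G$ with $p\rhd k$ and $F(p)=F(k)$. Then $G$ is an HJ germ and $F_G=F$.*

*Proof.* Only maximality needs proof. Suppose $G\cup\{k\}$ is $L^\infty$-dissipative, and take $p$ as in the hypothesis. If $\lambda(p)>\lambda(k)$, then $g_i(p_i,k_i)>g_i(k_i,k_i)$, so $p_i>k_i$ for all $i$. This contradicts dissipativity. The case $\lambda(p)<\lambda(k)$ is symmetric. Hence $\lambda(k)=F(k)$, that is, $k\in G$. ∎

Both existence proofs use the following scheme. Given a germ, $c\in Q$, a small $h>0$ and $M=\lceil h^{-2}\rceil$, consider
$$h\dot\rho_{i,j}=\Phi_{i,j-1}-\Phi_{i,j}\qquad(1\le j\le M), \tag{4}$$
where
$$\Phi_{i,0}=F_i(\rho_{1,1},\dots,\rho_{N,1}),\qquad \Phi_{i,j}=g_i(\rho_{i,j},\rho_{i,j+1})\ \ (j\ge1),\qquad \rho_{i,M+1}=c_i .$$

The vector field is continuous on the box $\{\rho_{i,j}\in I_i\}$. If $\rho_{i,j}=a_i$, then $\Phi_{i,j-1}\ge f_i(a_i)\ge\Phi_{i,j}$. If $\rho_{i,j}=b_i$, then $\Phi_{i,j-1}\le f_i(b_i)\le\Phi_{i,j}$. Apply Peano's theorem to the field composed with the projection onto the box. For any initial value in the box, this gives a global $C^1$ solution that stays in the box.

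## 4. Proof of Theorem A

A *cutoff* is a nonincreasing $\chi\in C^1_c([0,\infty))$ equal to $1$ near $0$. We use the same $\chi$ on every branch, and omit the index $i$ in integrals over $J$.

### 4.1. The Kato inequality

**Lemma 3.** *Let $\rho,\tilde\rho$ be branch entropy solutions and put $d(t)=\mathbf q(\gamma\rho(t),\gamma\tilde\rho(t))$. Then*
$$\int_{B_R}|\rho-\tilde\rho|(t)\le\int_{B_{R+L_\delta t}}|\rho-\tilde\rho|(0)+N\delta t+\int_0^td. \tag{5}$$
*Moreover, $d\le0$ a.e. if and only if, for every cutoff $\chi$,*
$$\frac{d}{dt}\int_J|\rho-\tilde\rho|\chi\le\int_Jq(\rho,\tilde\rho)\chi'\quad\text{in }\mathcal D'(0,\infty). \tag{6}$$

*Proof.* Let $0\le\varphi\in C_c^1((0,\infty)\times[0,\infty))$. Test (K) with $\varphi\,(1-\chi(x/\varepsilon))$ and let $\varepsilon\to0$. By (P),
$$\int_0^\infty\!\!\int_J\big(|\rho-\tilde\rho|\varphi_t+q(\rho,\tilde\rho)\varphi_x\big)+\int_0^\infty d(t)\varphi(t,0)\,dt\ge0 .$$
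Thus $d\le0$ implies (6).

Next take $\varphi(s,x)=\theta(s)\chi(x+L_\delta s)$, where $\theta$ approximates $\mathbf 1_{[0,t]}$, and $\chi$ equals $1$ on $[0,R+L_\delta t]$ and approximates the indicator of this interval. By (1), $(L_\delta|\rho-\tilde\rho|+q)\chi'\le\delta|\chi'|$. This gives (5).

Finally, (6) with the cutoffs $\chi(x/\varepsilon)$ gives $0\le-d$ as $\varepsilon\to0$. ∎

Let $G$ be maximal $L^1$-dissipative, not necessarily complete. Lemma 3 has three consequences.

- Any two $G$-solutions satisfy the estimate (2), so a $G$-solution is determined by its initial value.
- A branch entropy solution is a $G$-solution if and only if (6) holds with $\tilde\rho\equiv p$ for every $p\in G$. For the "if" part, use a countable dense subset of $G$ and maximality.
- The set of initial values of $G$-solutions is closed in $X$. Indeed, by (2), convergence of the data gives convergence of the solutions in $C([0,t_*];L^1_{\rm loc})$ for every $t_*$. The entropy inequalities and (6) pass to the limit.

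The next lemma replaces finite speed of propagation. Its lattice argument is in the spirit of [CT].

**Lemma 4.** *Any two trajectories of a semigroup as in Theorem A(2) satisfy (6).*

*Proof.* Put $E(t)=\int_J|\rho-\tilde\rho|(t)\chi$. We claim that
$$E(t)\le E(0)+t\int_Jq(\rho(0),\tilde\rho(0))\chi'+o(t). \tag{7}$$

Suppose first that $\rho(0)\ge\tilde\rho(0)$. Test the difference of the two equations with $(1-\chi(x))\chi(x/R)$ and let $R\to\infty$. By (1) and contraction, the term containing $\chi'(x/R)/R$ is at most $Ct(\delta+L_\delta/R)$ for every $\delta>0$, so it tends to zero. Hence
$$\int_J(\rho-\tilde\rho)(t)(1-\chi)=\int_J(\rho-\tilde\rho)(0)(1-\chi)-\int_0^t\!\!\int_J(f(\rho)-f(\tilde\rho))\chi' .$$
Using contraction again,
$$\begin{aligned}E(t)&=\|(\rho-\tilde\rho)(t)\|_1-\int_J|\rho-\tilde\rho|(t)(1-\chi)\\&\le\|(\rho-\tilde\rho)(0)\|_1-\int_J(\rho-\tilde\rho)(t)(1-\chi)\\&=E(0)+\int_0^t\!\!\int_J(f(\rho)-f(\tilde\rho))\chi' .\end{aligned}$$
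The inner integral is continuous in time, so (7) follows.

For general data let $w(t)=S_t(\rho(0)\vee\tilde\rho(0))$. Then $|\rho-\tilde\rho|\le|w-\rho|+|w-\tilde\rho|$, with equality at $t=0$. Also,
$$q_i(y\vee z,y)+q_i(y\vee z,z)=q_i(y,z).$$
Adding the inequalities (7) for the pairs $(w,\rho)$ and $(w,\tilde\rho)$ proves (7) in general.

By the semigroup property, (7) can be applied starting from any time. So the continuous function $E(t)-\int_0^t\int_Jq(\rho,\tilde\rho)\chi'$ has nonpositive upper right Dini derivative everywhere. It is therefore nonincreasing, which is (6). ∎

### 4.2. From a semigroup to a germ

Let $S$ be as in part 2.

**The germ.** Fix a trace for each trajectory. Let $G_0$ be the set of all values $\gamma\rho(t)$, where $\rho$ is a trajectory and $t>0$ is a Lebesgue point of $\gamma\rho$.

Take two such values $p=\gamma\rho(t)$ and $r=\gamma\tilde\rho(s)$. The shifts $\rho(t+\cdot)$ and $\tilde\rho(s+\cdot)$ are again trajectories. Lemmas 3 and 4 give
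$$\mathbf q\big(\gamma\rho(t+\tau),\gamma\tilde\rho(s+\tau)\big)\le0\quad\text{for a.e. }\tau>0 .$$
Averaging over $\tau\in(0,\varepsilon)$ and letting $\varepsilon\to0$ gives $\mathbf q(p,r)\le0$.

By Zorn's lemma, $G_0$ lies in a maximal $L^1$-dissipative set $G$. Every trajectory of $S$ is a $G$-solution. Since $X_c$ is dense in $X$, a unique $G$-solution exists for every initial value in $X$.

**Completeness.** Let $\rho$ be the $G$-solution with initial value $k\in Q$. The class of $G$-solutions is scale invariant, so uniqueness gives $\rho(\varepsilon t,\varepsilon x)=\rho(t,x)$ for all $\varepsilon>0$. Each function $q_i(\gamma\rho_i(\cdot),\kappa)$ is therefore a.e. constant. Using a countable dense set of values of $\kappa$, we find $p\in G$ such that these constants equal $q_i(p_i,\kappa)$ for all $i$ and $\kappa$.

Suppose $k_i\le\kappa\le p_i$. The entropy $(y-\kappa)^+$ has the flux
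$$q^+(y)=\mathbf 1_{y>\kappa}(f_i(y)-f_i(\kappa))=\tfrac12\big(q_i(y,\kappa)+q_i(y,a_i)-q_i(\kappa,a_i)\big),$$
and the trace of $q^+(\rho_i)$ is $f_i(p_i)-f_i(\kappa)$. Test the corresponding entropy inequality with $\chi(x/R)$ over $0<t<1$. By self-similarity,
$$0\le\int_0^\infty(\rho_i(1,x)-\kappa)^+\chi(x/R)\,dx\le f_i(p_i)-f_i(\kappa)+\int_0^1\!\!\int_0^\infty q^+(\rho_i(t/R,x))\chi'(x)\,dx\,dt .$$
As $R\to\infty$, the last term tends to $-q^+(k_i)=0$. Thus $f_i(p_i)=\max_{[k_i,p_i]}f_i$ when $p_i\ge k_i$.

When $p_i\le k_i$, the entropy $(\kappa-y)^+$ gives $f_i(p_i)=\min_{[p_i,k_i]}f_i$ in the same way. Hence $p\rhd k$, and $G$ is a CL germ.

**Uniqueness.** By (2), $S^G$ is determined by its restriction to $X_c$. A constant $k\in Q$ is a $G$-solution exactly when $k\in G$. So $S$ determines $G$, and part 2 is proved.

### 4.3. From a germ to a semigroup

Let $G$ be a CL germ. By Section 4.1, it suffices to construct a $G$-solution when $\rho_0$ is a step function equal to $c$ for large $x$. Solve (4) with $\rho_{i,j}(0)=\rho_{0,i}(jh)$.

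Given a second solution $\tilde\rho$ of (4), possibly with a different $c$, put
$$\sigma_{i,j}=\operatorname{sgn}(\rho_{i,j}-\tilde\rho_{i,j}),\qquad \Psi_{i,0}=\sigma_{i,1}(\Phi_{i,0}-\tilde\Phi_{i,0}),\qquad \Psi_{i,j}=\sigma_{i,j}(\Phi_{i,j}-\tilde\Phi_{i,j})\ \ (j\ge1).$$
The monotonicity of $g_i$ gives $\sigma_{i,j+1}(\Phi_{i,j}-\tilde\Phi_{i,j})\le\Psi_{i,j}$ for $j\ge1$. Together with Lemma 1(b), this yields, for a.e. $t$,
$$h\frac d{dt}|\rho_{i,j}-\tilde\rho_{i,j}|\le\Psi_{i,j-1}-\Psi_{i,j},\qquad\sum_i\Psi_{i,0}\le0. \tag{8}$$
For $j\ge2$, the first inequality uses only the two equations in cell $(i,j)$.

**Time regularity.** Take $\tilde\rho=\rho(\cdot+\tau)$. Then $\sigma_{i,M+1}=0$, so $\Psi_{i,M}\ge0$. Summing (8), dividing by $\tau$ and letting $\tau\to0$ gives
$$\sum_{i,j}|\Phi_{i,j-1}-\Phi_{i,j}|(t)=h\sum_{i,j}|\dot\rho_{i,j}(t)|\le h\sum_{i,j}|\dot\rho_{i,j}(0)|\le C. \tag{9}$$
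The constant is independent of $h$, because the last sum has a bounded number of nonzero terms.

**Space regularity.** Deducing local BV bounds from time regularity is an idea of [BGKT]. Apply the first inequality in (8) with $\tilde\rho_{i,j}=\rho_{i,j+1}$, for $2\le j\le M-1$. By (9), $\sum_j|\Psi_{i,j}|\le C$. For $0\le\theta\in C_c^1(0,\infty)$ and small $h$, summation by parts gives
$$\frac d{dt}\sum_j\theta(jh)|\rho_{i,j+1}-\rho_{i,j}|\le C\|\theta'\|_\infty. \tag{10}$$
By (9), (10) and the theorems of Helly and Arzelà–Ascoli, a subsequence of the piecewise constant interpolants converges in $C([0,t_*];L^1_{\rm loc})$ for every $t_*$. Call the limit $\rho$. It satisfies $\rho(0)=\rho_0$.

**The limit.** If $\tilde\rho\equiv\kappa$ on branch $i$, then for $j\ge1$
$$|\Psi_{i,j}-q_i(\rho_{i,j},\kappa)|\le\delta+L_\delta|\rho_{i,j+1}-\rho_{i,j}| .$$
By (10), this error tends to $0$ in $L^1_{\rm loc}$ away from the vertex. So (8), for $j\ge2$, shows that $\rho$ is a branch entropy solution.

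By Lemma 1(a), each $p\in G$ is a stationary solution of (4) with $c$ replaced by $p$. Multiply (8) for $\tilde\rho\equiv p$ by $\chi(jh)$, sum, and pass to the limit. This gives (6) with $\tilde\rho\equiv p$. Hence $\rho$ is a $G$-solution.

The semigroup property and scale invariance follow from uniqueness. The invariance of $X_c$ follows from (5) with $\tilde\rho\equiv c$. Letting $R\to\infty$ and then $\delta\to0$ in (2) gives contraction. This proves part 1.

For part 3, the weak formulation gives, for trajectories in $X_c$,
$$\int_J(\rho(t)-\rho(0))=\int_0^t\sum_if_i(\gamma\rho_i).$$
So the stated condition on $G$ is sufficient. Conversely, if mass is conserved, then $\frac d{dt}\int_J\rho\chi=\int_Jf(\rho)\chi'$ for all trajectories in $X_c$. By density this also holds for the stationary solutions $p\in G$, and it then reads $\sum_if_i(p_i)=0$. ∎

## 5. Proof of Theorem B

Besides stability of viscosity solutions, we use two standard facts about a single branch (see [B]).

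- If $u$ is a subsolution and $v$ a supersolution, then by (1) the difference $w=u-v$ satisfies $w_t\le\delta+L_\delta|w_x|$ in the viscosity sense.
- Lipschitz sub- and supersolutions on $[0,t_*]\times[0,\infty)$ are ordered if they are ordered on $\{t=0\}\cup\{x=0\}$.

### 5.1. Comparison

This subsection adapts the method of Lions and Souganidis [LS]. We need it for a function $F$ that is not yet known to be continuous.

For $U\in Y$ with $U(0)=0$, put
$$D_iU=\Big[\liminf_{x\to0}\frac{U_i(x)}x,\ \limsup_{x\to0}\frac{U_i(x)}x\Big]\subset I_i .$$

**Lemma 5.** *Let $u$ be a branch subsolution and $\psi\in C^1$. Suppose that, on a compact interval $K\subset(0,\infty)$, the function $u(\cdot,0)-\psi$ has maximum $0$, attained only at an interior point $\bar t$. Put $U(x)=\max_{t\in K}(u(t,x)-\psi(t))$. Then $f_i\le-\psi'(\bar t)$ on $D_iU$.*

*For supersolutions the same holds with minima, and with the inequality reversed.*

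*Proof.* As $x\to0$, the maximizing times tend to $\bar t$. So for each $\varepsilon>0$, the function $U_i$ is a viscosity subsolution of $f_i(U_i')\le-\psi'(\bar t)+\varepsilon$ on some interval $(0,x_\varepsilon)$.

If $y$ is interior to $D_iU$, then $U_i(x)-yx$ changes sign infinitely often near $0$. It therefore has local maxima arbitrarily close to $0$, and $f_i(y)\le-\psi'(\bar t)$. The endpoints follow by continuity.

If $D_iU=\{y\}$, then $U_i(hx)/h\to yx$ locally uniformly as $h\to0$, and stability gives the same conclusion. ∎

**Lemma 6.** *Let $F:Q\to\mathbb R$ be any function. If $u$ is an $F$-subsolution and $v$ an $F$-supersolution, then for $R>0$*
$$\max_{B_R}(u-v)(t)\le\max_{B_{R+L_\delta t}}(u-v)(0)+\delta t. \tag{11}$$

*Proof.* Fix $t_*>0$ and $n\ge1$. Put $L=L_\delta$ and $\theta(x)=n\big((x-R-Lt_*)^+\big)^2$. It suffices to prove that
$$u-v-\delta t-\theta(x+Lt)\le m_0:=\max_J\big(u(0)-v(0)-\theta\big)\qquad\text{for }t<t_*,$$
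since (11) then follows on letting $t\to t_*$ and $n\to\infty$.

Suppose this fails. Put
$$\zeta(t,s)=\delta t+\frac\eta{t_*-t}+\frac{(t-s)^2}{2\varepsilon}.$$
For small $\eta>0$, the function $u(t,x)-v(s,x)-\theta(x+Lt)-\zeta(t,s)$ has a maximum over $[0,t_*)\times[0,\infty)\times J$ that exceeds $m_0$ by at least a positive amount independent of $\varepsilon$. Let $(\bar t,\bar s,\bar x)$ be a maximum point. The Lipschitz bounds give $|\bar t-\bar s|\le C\varepsilon$, and hence $\bar t,\bar s>0$ for small $\varepsilon$. Fix such an $\varepsilon$.

If $\bar x\ne0$, apply $w_t\le\delta+L|w_x|$ to $w=u(t,x)-v(t+\bar s-\bar t,x)$. This gives $\eta/(t_*-\bar t)^2\le0$, which is false. So $\bar x=0$, and the term $\theta$ vanishes near the maximum point.

Put $\lambda_1=-\zeta_t(\bar t,\bar s)$ and $\lambda_2=\zeta_s(\bar t,\bar s)$. Then $\lambda_1<\lambda_2$. For a large constant $C$, define
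$$\psi_1(t)=u(\bar t,0)-\lambda_1(t-\bar t)+C(t-\bar t)^2,\qquad \psi_2(s)=v(\bar s,0)-\lambda_2(s-\bar s)-C(s-\bar s)^2 .$$
Taylor's formula for $\zeta$ gives, near $(\bar t,\bar s,0)$,
$$u(t,x)-\psi_1(t)\le v(s,x)-\psi_2(s)-(t-\bar t)^2-(s-\bar s)^2 .$$

Let $U=\max_t(u-\psi_1)$ and $V=\min_s(v-\psi_2)$, taken over small intervals around $\bar t$ and $\bar s$. Then $U(0)=V(0)=0$ and $U\le V$ near the vertex. Lemma 5 gives $f_i\le\lambda_1$ on $D_iU$ and $f_i\ge\lambda_2$ on $D_iV$. These two intervals are thus disjoint, and $D_iU$ lies to the left of $D_iV$.

Choose $p_i$ strictly between them. Then $p\in Q$ and $U\le\ell_p\le V$ near the vertex. The junction inequalities give $\lambda_2\le F(p)\le\lambda_1$, a contradiction. ∎

### 5.2. From a germ to a semigroup

Let $G$ be an HJ germ, $F=F_G$ and $u_0\in Y$. Solve (4), with any $c\in Q$, starting from $\rho_{i,j}(0)=(u_{0,i}(jh)-u_{0,i}((j-1)h))/h$. Put
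$$u_{i,j}(t)=u_{0,i}(jh)-\int_0^t\Phi_{i,j}\qquad(0\le j\le M).$$
The value at $j=0$ is independent of $i$, and $u_{i,j}-u_{i,j-1}=h\rho_{i,j}$. So the piecewise linear interpolants are equi-Lipschitz and take values in $Y$. A subsequence converges locally uniformly to a function $u$ with $u(0)=u_0$.

We prove that $u$ is an $F$-subsolution. The supersolution proof is symmetric.

**Interior points.** We argue as in [BS]. A strict local maximum of $u-\varphi$ is a limit of local maxima of $u_{i,j}(t)-\varphi_i(t,jh)$. At such a discrete maximum, $\varphi_t+\Phi_{i,j}=0$. If $j\ge1$, monotonicity gives
$$\Phi_{i,j}\ge g_i(\nabla_h^-\varphi,\nabla_h^+\varphi),$$
where $\nabla_h^\pm$ are the forward and backward difference quotients. Letting $h\to0$ shows that $u$ is a branch subsolution.

**The vertex, with slopes in $G$.** Suppose $u-\psi-\ell_p$ has a local maximum at $(\bar t,0)$, with $p\in G$. Use $\varphi=\psi+\ell_p+x^2+(t-\bar t)^2$.

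If the discrete maximum has $j\ge1$, then $\Phi_{i,j}\ge f_i(p_i)-o(1)=F(p)-o(1)$. If it has $j=0$, then $\rho_{i,1}\le p_i+h$ for all $i$, so $\Phi_{i,0}\ge F(p)-o(1)$ by Lemma 1. In both cases we obtain $\psi'(\bar t)+F(p)\le0$.

**The vertex, with arbitrary slopes.** This is a reduction of test functions, as in [IM]. Suppose $u-\psi-\ell_k$ has a local maximum at $(\bar t,0)$, with $k\in Q$, and suppose $-\psi'(\bar t)<F(k)$. After adding $(t-\bar t)^2$ and a constant to $\psi$, we may define $U$ as in Lemma 5, with $U\le\ell_k$ near the vertex. Choose $p\in G$ with $p\rhd k$.

If $p_i\ge k_i$, then $U_i\le p_ix$ near $0$. If $p_i<k_i$, then $f_i\ge F(k)>-\psi'(\bar t)$ on $[p_i,k_i]$. Lemma 5 then forces $\max D_iU<p_i$, and again $U_i\le p_ix$ near $0$.

So $u-\psi-\ell_p$ has a local maximum at $(\bar t,0)$. The previous case gives $-\psi'(\bar t)\ge F(p)=F(k)$, a contradiction.

This proves existence. Lemma 6 gives uniqueness and preservation of order. The semigroup property and commutation with constants follow from uniqueness.

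For $p\in G$, the function $\ell_p-\lambda(p)t$ is an $F$-solution, because $F$ is nonincreasing. If $T^G=T^{G'}$, preservation of order therefore shows that $G\cup G'$ is $L^\infty$-dissipative. By maximality, $G=G'$. This proves part 1.

### 5.3. From a semigroup to a germ

**(iii) implies (ii).** This follows from (11) and the scale invariance of the class of $F$-solutions.

**(ii) implies (i).** If $u=v$ near the vertex, then
$$T_tu(0)-T_tv(0)=t\big(T_1u^t(0)-T_1v^t(0)\big),$$
and $u^t-v^t\to0$ locally uniformly as $t\to0$. The map $w\mapsto T_1w(0)$ is uniformly continuous on the compact set $\{w\in Y:w(0)=0\}$. This gives (i).

It remains to show that (i) implies (iii). The following lemma is what allows us to dispense with scale invariance.

**Lemma 7.** *Let $u$ be a branch solution with $u(0)=\ell_k$. Let $\mu,y\in\mathbb R$ and $t_0>0$, and put $\beta(t)=u(t,0)+\mu t$.*

*(a) If $\beta(t_0)=\min_{[0,t_0]}\beta<0$ and $g_i(y,k_i)\le\mu$, then $u_i(t_0,x)\ge u(t_0,0)+yx$ for small $x$.*

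*(b) If $\beta(t_0)=\max_{[0,t_0]}\beta>0$ and $g_i(y,k_i)\ge\mu$, then $u_i(t_0,x)\le u(t_0,0)+yx$ for small $x$.*

*Proof.* We prove (a); the proof of (b) is symmetric. Put $m=\beta(t_0)<0$. We first find a Lipschitz $C^1$ function $\phi$ on $[0,\infty)$ such that
$$\phi(0)=0,\qquad f_i(\phi')\le\mu,\qquad m+\phi(x)\le k_ix,\qquad \phi(x)\ge yx\ \text{ near }0 .$$

If $y\le k_i$, take $\phi(x)=zx$, where $z$ minimizes $f_i$ on $[y,k_i]$.

If $y>k_i$, then $f_i\le\mu$ on $[k_i,y]$. Let $\phi'$ equal $y$ near $0$ and then decrease to $k_i$ so quickly that $\int_0^\infty(\phi'-k_i)\le-m$.

The function $m-\mu t+\phi(x)$ is a subsolution on branch $i$. It lies below $u_i$ at $t=0$ and on $[0,t_0]\times\{0\}$. By comparison it lies below $u_i$ at time $t_0$. Since $m-\mu t_0=u(t_0,0)$, this proves (a). ∎

Now assume (i). Replacing $v$ by $v\wedge w\in Y$ and using preservation of order, we get
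$$v\le w\text{ near the vertex}\quad\Longrightarrow\quad T_hv(0)\le T_hw(0)+o(h). \tag{12}$$

**Step 1: $T_t\ell_k(0)$ is linear in $t$.** Put $u(t)=T_t\ell_k$, and suppose that $u(t,0)/t$ is not constant. Then for some $\mu$, the Lipschitz function $\beta(t)=u(t,0)+\mu t$ takes both signs. Note that $\beta(0)=0$.

The running maximum $\bar\beta(t)=\max_{[0,t]}\beta$ is Lipschitz and not constant. So there is $t_1>0$ at which $\beta$ and $\bar\beta$ are both differentiable and $\bar\beta'(t_1)>0$. At such a point,
$$\beta(t_1)=\max_{[0,t_1]}\beta>0,\qquad\beta'(t_1)=\bar\beta'(t_1)>0 .$$
In the same way, there is $t_2>0$ with
$$\beta(t_2)=\min_{[0,t_2]}\beta<0,\qquad\beta'(t_2)<0 .$$

Because of the way we extended $f_i$, the function $g_i(\cdot,k_i)$ maps $\mathbb R$ onto $\mathbb R$. Choose $y_i$ with $g_i(y_i,k_i)=\mu$. By Lemma 7, near the vertex,
$$u(t_1,\cdot)-u(t_1,0)\le\ell_y\le u(t_2,\cdot)-u(t_2,0).$$
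Apply (12) to the two outer functions. This gives $\beta'(t_1)\le\beta'(t_2)$, a contradiction.

We may therefore define $F:Q\to\mathbb R$ by $T_t\ell_k(0)=-tF(k)$. It is nonincreasing because $T$ preserves order.

**Step 2: every trajectory is an $F$-solution.** Suppose $u\le\psi+\ell_p$ for $|t-\bar t|\le r$ and $x\le r$, with equality at $(\bar t,0)$. Define $\phi\in Y$ by
$$\phi_i(x)=p_i\min(x,r)+b_i(x-r)^+ .$$
Then $u(t)\le\psi(t)+\phi$ on all of $J$, for $|t-\bar t|\le r$. By (i), applied to the fixed pair $\phi,\ell_p$,
$$\psi(\bar t)=\big(T_hu(\bar t-h)\big)(0)\le\psi(\bar t-h)+T_h\phi(0)=\psi(\bar t-h)-hF(p)+o(h).$$
Thus $\psi'(\bar t)+F(p)\le0$. The supersolution inequality is symmetric.

By Lemma 6, $T_tu_0$ is the only $F$-solution with initial value $u_0$, and it depends continuously on $u_0$. In particular, (ii) holds.

**Step 3: $F$ comes from a germ.** Fix $k\in Q$, and put $\lambda=F(k)$, $u(t)=T_t\ell_k$ and $v=u(1)$. Let $p_i$ be the point of the interval $\{y\in\mathbb R:g_i(y,k_i)=\lambda\}$ that is closest to $k_i$. By the definition of $g_i$, we have $f_i(p_i)=\lambda$. We claim that $v_i'(0+)=p_i$.

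Compare $u_i$ with the exact solution $p_ix-\lambda t$, which has the same boundary values.

- If $p_i=k_i$, the two functions coincide.
- If $p_i>k_i$, comparison gives $v_i(x)\le v(0)+p_ix$. For any $y<p_i$ we have $\mu:=g_i(y,k_i)<\lambda$. So Lemma 7(a) applies with $t_0=1$, and gives $v_i(x)\ge v(0)+yx$ for small $x$.
- The case $p_i<k_i$ is symmetric.

This proves the claim. It follows that $p\in Q$, that $p\rhd k$, and that $v^\varepsilon\to\ell_p$ in $Y$ as $\varepsilon\to0$.

Now $T_\varepsilon v(0)=v(0)-\lambda\varepsilon$, so $T_1v^\varepsilon(0)=-\lambda$ by scale invariance. Continuity gives $F(p)=\lambda=F(k)$. By Lemma 2, $F=F_G$ for an HJ germ $G$. By Step 2, $T=T^G$. ∎

## 6. Proof of Corollary C

**Part 1.** Let $G$ be closed, complete and $L^\infty$-dissipative, and let $F$ be given by Lemma 1. Put $a=(a_1,\dots,a_N)$ and $A=F(a)\in[0,A_{\max}]$. Let $m_i$ be the maximum point of $f_i$ on $I_i$. Note that $g_i(y,k_i)=f_i^-(k_i)$ for all $y\in[m_i,b_i]$.

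Take $p\in G$ with $p\rhd k$. Then $F(k)=g_i(p_i,k_i)\le f_i^-(k_i)$ for all $i$, and $F(k)\le A$ by monotonicity. If $F(k)<f_i^-(k_i)$ for all $i$, then $p_i<m_i$ for all $i$. In that case $p\rhd a$, so $F(k)=A$. Hence $F=F_A$.

Conversely, fix $A\in[0,A_{\max}]$ and $k\in Q$. Let $p_i\in I_i$ be the largest root of $f_i=F_A(k)$ if $f_i^-(k_i)=F_A(k)$, and the smallest root otherwise. Then $p\rhd k$ and $F_A(p)=F_A(k)$. So Lemma 2 applies to $F_A$. We denote the corresponding semigroup by $T^A$.

**Part 2.** Here $N=2$, $f_1=-H^l$, $f_2=H^r$ and $c=0$. By (H1) and (H5), the trajectories are branch entropy solutions. By (5), $X_0$ is invariant. Theorem A, with (H2) and (H3), gives $S=S^G$ on $X_0$, where $H^l(p_1)=H^r(p_2)$ on $G$. By (H1) and density, $S=S^G$ on $X$.

The reflection $p_1\mapsto-p_1$ takes us to the HJ fluxes $H^l(-\,\cdot)$ and $H^r$. It preserves $q_1$, $q_2$ and the relation $\rhd$. For pairs of points satisfying $H^l(p_1)=H^r(p_2)$ we have $|q_1|=|q_2|$. So $q_1+q_2>0$ holds exactly when both terms are positive, which is exactly when the reflected pair violates $L^\infty$-dissipativity.

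The reflection of $G$ is therefore closed, complete and $L^\infty$-dissipative. By the proof of part 1, for some $A\in[0,A_{\max}]$ the set $G$ is contained in
$$\mathcal G_A=\big\{p:\ H^l(p_1)=H^r(p_2)=\min\{A,H^{l,+}(p_1),H^{r,-}(p_2)\}\big\}.$$
Here $H^{l,+}$ is the smallest nondecreasing majorant of $H^l$, and $H^{r,-}$ is the smallest nonincreasing majorant of $H^r$. The same equivalence shows that $\mathcal G_A$ is $L^1$-dissipative. By maximality $G=\mathcal G_A$, which is the conclusion of [C].

**Part 3.** By [CT], hypotheses (H2) and (H3) imply preservation of order for bounded data. Truncation and (H1) extend this to all data. By (H1) and (H5), the trajectories are branch solutions. Hypothesis (H4) implies (i), while (H1) and (H6) imply (ii). In either case, Theorem B and part 1 give $T=T^A$ for some $A$.

It remains to construct a counterexample when both hypotheses are deleted. We do this for any fluxes as in part 1. Define
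$$A(u)=A_{\max}\,\frac{b_1-(u_1(1)-u(0))}{b_1-a_1}\in[0,A_{\max}]\qquad(u\in Y).$$
Consider branch solutions that satisfy the nonlocal junction condition
$$\partial_tu+F_{A(u(t))}(\partial_xu)=0\quad\text{at the vertex}, \tag{13}$$
in the viscosity sense of Section 2.

*Comparison.* Estimate (11) holds for (13) when $R\ge1$. Indeed, in the proof of Lemma 6, the function $u(\bar t)-v(\bar s)$ attains its maximum over $B_1$ at the vertex. So $A(u(\bar t))\ge A(v(\bar s))$, and the last line of that proof becomes
$$\lambda_2\le F_{A(v(\bar s))}(p)\le F_{A(u(\bar t))}(p)\le\lambda_1 .$$

*Existence.* The function $T^A_tu-|A-A'|t$ is an $F_{A'}$-subsolution. So Lemma 6 gives
$$\|T_t^Au-T_t^{A'}v\|_\infty\le\|u-v\|_\infty+|A-A'|t .$$
Define $w_n$ by starting from $u_0$ and following $T^{A(w_n(j/n))}$ on each interval $[j/n,(j+1)/n]$. These functions are equi-Lipschitz branch solutions. The limiters used during $[t-h,t]$ differ from $A(w_n(t))$ by at most $C(h+1/n)$. A subsequential limit $u$ is therefore a branch solution satisfying
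$$\big\|u(t)-T_h^{A(u(t))}u(t-h)\big\|_\infty\le Ch^2\qquad(0\le h\le t). \tag{14}$$
The argument of Step 2 in Section 5.3, with the additional error $O(h^2)$, shows that $u$ satisfies (13).

Thus (13) defines a semigroup on $Y$. It satisfies (H1)–(H3) by comparison. It satisfies (H5) by finite speed of propagation inside the branches, since the fluxes of [C] are Lipschitz.

Finally, let $u_0=\ell_a$ near the vertex. Then (14) with $t=h$ gives $u(h,0)=-hA(u_0)+o(h)$. The number $A(u_0)$ depends on the value of $u_0$ at distance $1$ from the vertex. So (i) fails, and the semigroup is not any $T^A$. ∎
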